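\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mt}{\mathcal{M}_t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Volume preserving flow of nonconvex hypersurfaces]{Volume preserving flow of nonconvex hypersurfaces by powers of symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the volume preserving flow whose speed is a positive power of the $k$-th elementary symmetric polynomial of the principal curvatures, extended by zero outside the positive cone. Strictly convex hypersurfaces are known to converge to a sphere. We prove that convexity is only needed near the heart of the initial set, the region which Alexandrov's moving planes do not reach. Under this assumption there is a global viscosity solution, which becomes smooth and strictly convex in finite time and converges exponentially to a round sphere. This covers dumbbells with arbitrarily thin necks. The same holds for centrally symmetric strictly star-shaped sets. The result fails for general star-shaped sets, and for every other nonnegative homogeneous elliptic extension of the speed.
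\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega_0\subset\R^{n+1}$, with $n\ge1$, be a nonempty bounded open set, not necessarily convex. We look for hypersurfaces $\mt=\partial\Omega_t$ whose position vector $F$ satisfies
\begin{equation}\label{fl}
\partial_tF=[-\sigma+h(t)]\,\nu ,
\end{equation}
where:
\begin{itemize}
\item $\nu$ is the outer unit normal;
\item for given $k\in\{1,\dots,n\}$ and $\alpha>0$, the speed $\sigma$ depends on the principal curvatures $\lambda_1\le\dots\le\lambda_n$ through
\begin{equation}\label{speed}
\sigma=\begin{cases}E_k^\alpha&\text{if }\lambda_1>0,\\ 0&\text{if }\lambda_1\le0,\end{cases}
\qquad E_k=\sum_{i_1<\dots<i_k}\lambda_{i_1}\cdots\lambda_{i_k};
\end{equation}
\item $h(t)$ keeps the volume of $\Omega_t$ constant.
\end{itemize}
At nonconvex points $E_k^\alpha$ may be undefined or fail to be elliptic, so some convention is needed. Formula \eqref{speed} says that only convex points are worn away. For $k=n$ it reads $\sigma=(\lambda_1^+\cdots\lambda_n^+)^\alpha$, which is the customary extension of the Gauss curvature in the level set theory \cite{Gi}. For $k<n$ it is discontinuous, but we will see that our theorem leaves no other choice. Since concave regions may develop edges, we work with weak solutions in the viscosity sense, see Definition \ref{weak}.

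Let us call a half-space $\Pi(e,b)=\{x\cdot e>b\}$, with $|e|=1$, \emph{foldable} for $\Omega$ if the reflection in its boundary maps $\Omega\cap\Pi(e,b)$ into $\Omega$. We call it \emph{stable} if, for some $\eta>0$, all $\Pi(e',b')$ with $|e'-e|<\eta$ and $b'>b-\eta$ are foldable. The \emph{heart} $\heartsuit(\Omega)$ is the set of points which lie in no stable half-space. It is a compact convex set, often much smaller than $\Omega$. Apart from the stability requirement, this notion is due to Brasco, Magnanini and Salani \cite{BMS} and to O'Hara \cite{OH}.

Our main result is the following.

\begin{theorem}\label{main}
Let $1\le k\le n$ and $\alpha>0$. Suppose that $\heartsuit(\Omega_0)$ has an open neighbourhood $U$ such that either
\begin{itemize}
\item[(a)] $\Omega_0\cap U$ is convex, or
\item[(b)] $\Omega_0\cap U$ is star-shaped with respect to a ball, whose centre is the only point fixed by all the symmetries of $\Omega_0$.
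\end{itemize}
Then \eqref{fl} has a weak solution starting from $\Omega_0$ with these properties:
\begin{itemize}
\item[(i)] it exists for all $t\in[0,\infty)$, and the sets $\Omega_t$ are connected and have uniformly Lipschitz boundaries;
\item[(ii)] after a finite time $T_1$, the sets $\Omega_t$ are convex;
\item[(iii)] after a finite time $T_2$, the solution is smooth and strictly convex, and $\mt$ converges exponentially in $C^\infty$ to a round sphere enclosing the volume of $\Omega_0$.
\end{itemize}
\end{theorem}

With $U=\R^{n+1}$, we see that (a) holds for convex sets and that (b) holds for every centrally symmetric set with a positive Lipschitz radial function. Moreover, (a) holds for \emph{every set which contains its heart}. This gives for instance the next statement, where $f$ is subject to no concavity or smallness condition. The case $m=1$ covers solids of revolution with any number of necks.

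\begin{cor}\label{rev}
Let $1\le m\le n$, let $\Sigma\subset\R^m$ be bounded, open and convex, and let $f\in C^1(\Sigma)\cap C(\overline\Sigma)$ be positive in $\Sigma$ and zero on $\partial\Sigma$. Suppose that
$$\Omega_0=\{(y,z)\in\Sigma\times\R^{n+1-m}:\ |z|<f(y)\}$$
is a $C^1$ domain. Then {\rm(i)--(iii)} hold for $\Omega_0$, and for every domain sufficiently close to it in the $C^1$ sense.
\end{cor}

Neither the symmetry in (b) nor the convention \eqref{speed} can be removed.

\begin{prop}\label{sharp}
Let $1\le k\le n$ and $\alpha>0$.
\begin{itemize}
\item[(i)] There is a set $\Omega_0$, star-shaped with respect to a ball, from which no global weak solution stays connected.
\item[(ii)] Let $\tilde\sigma:\R^n\to[0,\infty)$ be symmetric, nondecreasing in each variable, lower semicontinuous, homogeneous, and equal to $E_k^\alpha$ on the positive cone. If $\tilde\sigma\ne\sigma$, there is a solid of revolution satisfying {\rm(b)} from which no global weak solution with speed $\tilde\sigma$ stays connected.
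\end{itemize}
\end{prop}

For strictly convex data the flow has a long history. Convergence to a sphere was proved by Huisken \cite{Hu} for $k=\alpha=1$, by McCoy \cite{Mc} for $\alpha=1/k$, by Cabezas-Rivas and Sinestrari \cite{CaSi} for $\alpha>1/k$ and pinched data, and by Sinestrari \cite{Si} for $k=1$. Bertini and Sinestrari \cite{BeSi} obtained long time existence for all $k$ and $\alpha$, and convergence for $k=2$, $\alpha=1$. Andrews and Wei \cite{AW} proved convergence for all $k$ and $\alpha$. Later extensions, such as the anisotropic one in \cite{ALWX} and the hyperbolic one in \cite{Zh}, also assume convexity.

The convergence results known to us for nonconvex data concern the mean curvature. They treat hypersurfaces close to a sphere \cite{EsSi}, centrally symmetric star-shaped curves \cite{GaPa}, and flat flows in low dimensions \cite{JuNi,AJJ}. The closest work is by Kim and Kwon \cite{KiKw}. They construct a viscosity solution converging to a ball up to translations, provided that $\Omega_0\supset\overline B_\rho$, that all half-spaces missing $\overline B_\rho$ are foldable, and that $\rho$ is less than one fifth of the volume radius. Such sets contain their heart. However, these papers use the mean curvature itself at nonconvex points, so they neither contain nor are contained in the case $k=1$ of Theorem \ref{main}. For $k\ge2$ we know of no earlier convergence theorem for nonconvex data.

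The monotone mixed volume used in \cite{BeSi,AW} is not available to us before the solution is convex. We study instead the paths which stay in $\Omega_t$ and move with speed at most $h(t)$. The key observation is that the points reached by such paths from a convex subset of $\Omega_0$ form a convex set. By Alexandrov reflection, in the form given by Chow and Gulliver \cite{ChGu}, paths can be folded towards the heart. This yields uniform Lipschitz bounds, and shows that after a finite time every point is reached from one convex subset. In the convex phase we adapt to weak solutions the speed estimate of Tso \cite{Tso} and the curvature measure argument of \cite{AW}. Regularity then comes from a theorem of Wang \cite{Wa}.

Two questions are left open. We do not prove uniqueness of weak solutions, although Theorem \ref{main} holds for every limit of our approximation scheme. Nor do we determine the long time behaviour of a set which splits.

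\section{Preliminaries}
\subsection*{Notations}
We set $p=\alpha k$ and $c_0=\binom nk^\alpha$, so that $\sigma=c_0\rho^{-p}$ on a sphere of radius $\rho$. We denote by $\sigma^*$ the upper semicontinuous envelope of $\sigma$. If $D\psi\ne0$, then $\sigma[\psi]$ is the value of $\sigma$ at the eigenvalues of $D^2\psi/|D\psi|$ on $(D\psi)^\perp$, and similarly for other speeds. Balls $B_\rho(x)$ are open, and $B_\rho=B_\rho(0)$. The signed distance $d_\Omega$ is negative in $\Omega$. The letters $c,C$ denote positive constants depending only on $n,k,\alpha,\Omega_0,U$.

An open set $\Omega$ has the \emph{cone property} with constant $\rho_0\in(0,1)$ if for each $x\in\partial\Omega$ there is a unit vector $e$ such that
$$B_{\rho_0\theta}(y-\theta e)\subset\Omega\qquad\text{for all }y\in\Omega\cap B_{\rho_0}(x),\ 0<\theta<\rho_0 .$$
This is a uniform Lipschitz condition on $\partial\Omega$. Any sequence of subsets of $B_R$ with this property has a subsequence whose signed distances converge uniformly to that of a set with the cone property, and whose volumes converge as well, see \cite[\S2.4]{HePi}. Moreover, there is $C_1=C_1(n,R,\rho_0)$ such that for small $\rho$
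\begin{gather}
\Vol\{|d_\Omega|\le\rho\}\le C_1\rho,\label{tube}\\
\{d_\Omega<-\rho\}\subset\Omega'\subset\{d_\Omega\le\rho\}\quad\Longrightarrow\quad|d_{\Omega'}-d_\Omega|\le C_1\rho.\label{cork}
\end{gather}

\subsection*{Weak solutions}
As in \cite{KiKw}, we replace $h$ by its primitive $\Lambda$. Following an idea of Lions and Souganidis \cite{LiSo}, we build $\Lambda$ into the test functions, so that it only needs to be continuous.

\begin{defn}\label{weak}
A weak solution of \eqref{fl} consists of bounded open sets $\Omega_t$ of constant volume, with $t\mapsto d_{\Omega_t}$ continuous in the uniform metric, and of a continuous nondecreasing function $\Lambda$ with $\Lambda(0)=0$. We require the following whenever $t_0>0$ and $d(x,t)$ is a smooth function near $(x_0,t_0)$ with $|Dd|\equiv1$.
\begin{itemize}
\item[(W1)] If the restriction of $d-\Lambda$ to $\{(x,t):x\in\overline\Omega_t,\ t\le t_0\}$ has a local maximum at $(x_0,t_0)$, then $\partial_td\ge\sigma[d]$ there.
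\item[(W2)] If the restriction of $d-\Lambda$ to $\{(x,t):x\notin\Omega_t,\ t\le t_0\}$ has a local minimum at $(x_0,t_0)$, then $\partial_td\le\sigma^*[d]$ there.
\end{itemize}
\end{defn}

When $\Lambda'=h$, the level sets of $d-\Lambda$ move with velocity $h-\partial_td$. For a smooth family, the definition thus says that the normal velocity lies between $h-\sigma^*$ and $h-\sigma$. These two values agree if $k=n$ or $\lambda_1\neq0$.

\begin{lem}\label{bar}
Consider a weak solution, times $s<t$, and $\delta=\Lambda(t)-\Lambda(s)$.
\begin{itemize}
\item[(i)] If $B_\rho(z)\subset\Omega_s$, $a=c_0(2/\rho)^p$ and $a(t-s)\le\rho/2$, then $B_{\rho+\delta-a(t-s)}(z)\subset\Omega_t$.
\item[(ii)] $\overline\Omega_t\subset\overline\Omega_s+\overline B_\delta$.
\item[(iii)] If the solution stays in $B_R$, then $\Lambda(t)\ge c_0R^{-p}t-R$.
\end{itemize}
\end{lem}
\begin{proof}
In (i) we may assume $a(t-s)<\rho/2$. Take $a'>a$ with $a'(t-s)<\rho/2$. Suppose that the function
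$$t'\mapsto\dist(z,\Omega_{t'}^c)-\Lambda(t')+\Lambda(s)+a'(t'-s)$$
drops below $\rho$ on $[s,t]$. Then it takes a value slightly smaller than $\rho$ for a first time, and at this time the distance exceeds $\rho/2$. Now (W2) with $d=|x-z|+a't$ gives $a'\le a$, a contradiction. Letting $a'\to a$ proves (i).

The other assertions follow from (W1) by the same first time argument. For (ii), use $d=-|x-z|-\mu t$, where $\dist(z,\Omega_s)>\delta$ and $\mu>0$ is small. For (iii), use $d=|x|+at$ with $a<c_0R^{-p}$, which shows that $\max_{\overline\Omega_t}|x|+at-\Lambda(t)$ never exceeds its initial value.
\end{proof}

\subsection*{Mixed volumes}
For a smooth convex body, the integrals $\int E_i\,d\mu$ over the boundary are multiples of the mixed volumes. They extend to all convex bodies as continuous, monotone, homogeneous functionals. We put $Q(\Omega)=\int_{\partial\Omega}E_{k-1}\,d\mu$, with $E_0=1$. Among convex bodies of given volume, $Q$ is minimized exactly by the balls \cite[Chapter 7]{Sc}.

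The measures $E_k\,d\mu$ and $d\mu$ also extend to all convex bodies, as multiples of the curvature measures $\mathcal C_{n-k}$ and $\mathcal C_n$, which are weakly continuous under Hausdorff convergence. By Schneider's theorem \cite[Theorem 8.5.7]{Sc}, a convex body with interior points and with $\mathcal C_{n-k}=c\,\mathcal C_n$ for some $c>0$ is a ball.

\subsection*{The heart}
If $\Pi(e,b)$ is foldable for $\Omega$, then $\int_\Omega(x\cdot e-b)\,dx\le0$. Hence the centroid of $\Omega$ lies in no foldable half-space. On the other hand, every half-space at positive distance from $\Omega$ is stable. Thus the heart is nonempty and compact.

\begin{proof}[Proof of Corollary \ref{rev}, assuming Theorem \ref{main}]
Consider a half-space $\Pi=\Pi(e,b)$ such that
\begin{itemize}
\item[$(*)$] $\nu\cdot e>0$ on $\partial\Omega_0\cap\overline\Pi$, and for all $b'\ge b$ the reflection in $\{x\cdot e=b'\}$ maps $\overline\Omega_0\cap\Pi(e,b')$ into $\Omega_0$.
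\end{itemize}
We claim that $\Pi$ is stable for $\Omega_0$ and for all domains $C^1$-close to it. Otherwise there are $\Omega^j\to\Omega_0$ in $C^1$, $e_j\to e$, $b_j>b-1/j$, and points $x_j\in\Omega^j\cap\Pi(e_j,b_j)$ whose mirror images $y_j$ are not in $\Omega^j$. By the second part of $(*)$, along a subsequence $x_j$ and $y_j$ tend to the same point of $\partial\Omega_0\cap\overline\Pi$. The segment $[y_j,x_j]$ contains a point of $\partial\Omega^j$ where $\nu\cdot e_j\le0$, against the first part of $(*)$.

Condition $(*)$ holds if $e=(0,\zeta)$ and $b>0$, because $\nu$ is a positive multiple of $(-Df,z/|z|)$ and the reflections strictly decrease $|z|$. It also holds for any $e$ if $b$ is slightly smaller than $\max_{\overline\Omega_0}x\cdot e$, because $\nu\cdot e>0$ at all boundary points near the supporting hyperplane. These half-spaces cover the complement of $\Sigma\times\{0\}$. By compactness, finitely many of them leave uncovered only a compact subset of $\Omega_0$. Hence all domains close to $\Omega_0$ contain their hearts. They satisfy (a), with $U$ a small convex neighbourhood of the heart.
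\end{proof}

\section{Long time existence}
From now on $\Omega_0$ is as in Theorem \ref{main}, and $\omega=\Vol(\Omega_0)$. We place the origin at the centroid of $\Omega_0$, which in case (b) is the centre of the given ball.

\subsection*{An approximating flow}
For small $\eps>0$ let $\sigma_\eps=\min\{\sigma,\lambda_1^+/\eps,1/\eps\}$. This speed is continuous, bounded, and nondecreasing in the curvatures. We solve the level set equation
\begin{equation}\label{ls}
\partial_tw+\bigl(h_\eps(t)-\sigma_\eps[w]\bigr)|Dw|=0,\qquad w(\cdot,0)=\min\{d_{\Omega_0},1\},
\end{equation}
and we set $\Omega^\eps_t=\{w(\cdot,t)<0\}$ and $\Lambda_\eps(t)=\int_0^th_\eps$. The forcing term is defined step by step. On $(j\eps^2,(j+1)\eps^2]$ we take $h_\eps=1/\eps$ if $\Vol(\Omega^\eps_{j\eps^2})<\omega$, and $h_\eps=0$ otherwise.

On each step the operator in \eqref{ls} is geometric, degenerate elliptic and continuous, also at $Dw=0$. By the standard theory \cite{CGG,Gi}, there is a unique continuous viscosity solution, equal to $1$ outside a bounded set on bounded time intervals. The comparison principle holds, and continuous nondecreasing functions of $w$ are again solutions. We need three consequences.

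First, since $0\le\sigma_\eps\le1/\eps$, comparison with first order equations gives
\begin{equation}\label{hopf}
\min_{|y-x|\le\delta}w(y,s)\le w(x,t)\le\max_{|y-x|\le(t-s)/\eps-\delta}w(y,s),
\end{equation}
where $s<t$ and $\delta=\Lambda_\eps(t)-\Lambda_\eps(s)$.

Second, let $\Pi$ be foldable for $\Omega_0$, and let $\bar x$ be the mirror image of $x$. Then
\begin{equation}\label{fold}
w(\bar x,t)\le w(x,t)\qquad\text{for all }x\in\Pi,\ t\ge0 .
\end{equation}
Indeed, foldability gives $\dist(\bar x,\Omega_0)\le\dist(x,\Omega_0)$ and $\dist(x,\Omega_0^c)\le\dist(\bar x,\Omega_0^c)$. This is \eqref{fold} for $t=0$, and it persists by comparison in $\Pi$.

Third, let $b\in\R$ and $t_0>0$, and let $\psi$ be smooth for $t\le t_0$ near $(x_0,t_0)$, with $D\psi\neq0$. If its restriction to $\{w\ge b,\ t\le t_0\}$ has a local minimum at $(x_0,t_0)$, then at this point
\begin{equation}\label{test}
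\partial_t\psi+(h_\eps-\sigma_\eps[\psi])|D\psi|\le0 .
\end{equation}
This holds because the characteristic function of $\{w\ge b\}$ is a decreasing limit of continuous solutions, and continuous solutions can be tested from the past. Likewise, the reverse inequality holds at a local maximum on $\{w\le b,\ t\le t_0\}$.

The function $\dist(x,(\Omega_t^\eps)^c)$ is lower semicontinuous, and by \eqref{hopf} it has no downward jumps in $t$. This is all that is needed in a first time argument. In particular, \eqref{test} with $\psi=d-\Lambda_\eps$ shows that Lemma \ref{bar}(i) holds for $\Omega_t^\eps$ and $\Lambda_\eps$.

\subsection*{Preservation of convexity}
We call a path $\gamma:[0,t]\to\R^{n+1}$ \emph{admissible} if
$$\gamma(s)\in\Omega^\eps_s\quad\text{and}\quad|\gamma(s')-\gamma(s)|\le\Lambda_\eps(s')-\Lambda_\eps(s)\qquad\text{for }0\le s\le s'\le t .$$
For an open set $A\subset\Omega_0$, we denote by $A_t$ the set of endpoints $\gamma(t)$ of admissible paths starting in $A$. It is open, since small translates of admissible paths are admissible. The next proposition shows in particular that $A_t$ is convex if $A$ is convex.

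\begin{prop}\label{seg}
Let $\gamma_0,\gamma_1$ be admissible on $[0,t]$, and suppose that the segment $[\gamma_0(0),\gamma_1(0)]$ lies in $\Omega_0$. Then $\gamma_\theta=(1-\theta)\gamma_0+\theta\gamma_1$ is admissible for all $\theta\in[0,1]$.
\end{prop}
\begin{proof}
The speed bound is clear. We surround the moving segment by a thin saddle-shaped tube. Let $\varrho(\theta,s)=\mu(1+\theta^2+t-s)$, with $\mu>0$ so small that
\begin{equation}\label{tubeineq}
\dist\bigl(\gamma_\theta(s),(\Omega^\eps_s)^c\bigr)>\varrho(\theta,s)
\end{equation}
holds when $s=0$ and when $\theta\in\{0,1\}$. It suffices to show that \eqref{tubeineq} holds everywhere.

If not, it fails for a first time $s_0>0$. The weak inequality holds for $s\le s_0$, and there are $\theta_0\in(0,1)$, a unit vector $\nu$ and a point $y\notin\Omega^\eps_{s_0}$ with $y-\gamma_{\theta_0}(s_0)=\varrho(\theta_0,s_0)\nu$. The function
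$$\theta\mapsto|y-\gamma_\theta(s_0)|-\varrho(\theta,s_0)$$
has a minimum at $\theta_0$. Let $\xi$ be the component of $\gamma_1(s_0)-\gamma_0(s_0)$ orthogonal to $\nu$. Then $\xi\ne0$, for otherwise this function would be strictly concave near $\theta_0$. Define $\theta(x)=\theta_0+(x-y)\cdot\xi/|\xi|^2$ and
$$\psi(x,s)=|x-\gamma_{\theta(x)}(s_0)|-\varrho(\theta(x),s)+\Lambda_\eps(s_0)-\Lambda_\eps(s).$$
For $s\le s_0$ and $x\notin\Omega^\eps_s$ near $y$, the speed bound gives
$$\psi(x,s)\ge|x-\gamma_{\theta(x)}(s)|-\varrho(\theta(x),s)\ge0=\psi(y,s_0).$$

At $(y,s_0)$ we have $\partial_s\psi=\mu-h_\eps$, and $D\psi=\nu$ by the minimality in $\theta$. When $x$ moves from $y$ in the direction $\xi$, the vector $x-\gamma_{\theta(x)}(s_0)$ stays parallel to $\nu$, so its length varies linearly. Therefore $D^2\psi(\xi,\xi)=-2\mu<0$, and $\sigma_\eps[\psi]=0$. Now \eqref{test} gives $\mu\le0$, a contradiction.
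\end{proof}

Admissible paths are produced by going backward in time.

\begin{lem}\label{back}
Let $K$ be a compact subset of $\R^{n+1}\times[0,t]$ whose slices satisfy $K_s\subset\Omega_s^\eps\cap B_R$ and $K_{s'}\subset K_s+\overline B_{\Lambda_\eps(s')-\Lambda_\eps(s)}$ for $s<s'$.
\begin{itemize}
\item[(i)] Every $x\in K_t$ is the endpoint of an admissible path.
\item[(ii)] Let $P$ be a closed set, and let $\phi$ be a convex $C^{1,1}$ function with $|D\phi|\le1$ on $B_R$. Suppose that there is $\beta\in(0,1)$ such that, for all $s$, all $y\in K_s\setminus P$ and $0<\theta<\beta$,
$$|D\phi(y)|\ge\beta,\qquad B_{\beta\theta}\bigl(y-\theta D\phi(y)\bigr)\subset K_s .$$
If $\Lambda_\eps(t)>2R/\beta^2$, then the path can be chosen to meet $P$.
\end{itemize}
\end{lem}
\begin{proof}
Take a fine partition $0=s_0<\dots<s_N=t$, and let $\delta_j=\Lambda_\eps(s_j)-\Lambda_\eps(s_{j-1})$. We start from $x_N=x$. Given $x_j\in K_{s_j}$, let $y$ be a nearest point of $K_{s_{j-1}}$, so that $l:=|x_j-y|\le\delta_j$. In case (i), or if $y\in P$, we put $x_{j-1}=y$. Otherwise we put
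$$x_{j-1}=y-(\delta_j-l)D\phi(y).$$
In all cases $x_{j-1}\in K_{s_{j-1}}$ and $|x_j-x_{j-1}|\le\delta_j$. As the mesh tends to zero, a subsequence of these discrete paths converges uniformly to an admissible path. This proves (i).

For (ii) it is enough to show that some $x_j$ lies in $P$. Suppose not. Since $y$ is a nearest point, $x_j-y$ has nonpositive inner product with all directions of the cone $\bigcup_\theta B_{\beta\theta}(y-\theta D\phi(y))$. This means that $(x_j-y)\cdot D\phi(y)\ge\beta l$, and so $\phi(y)\le\phi(x_j)-\beta l$ by convexity. Hence
$$\phi(x_{j-1})\le\phi(y)-\beta^2(\delta_j-l)+O(\delta_j^2)\le\phi(x_j)-\beta^2\delta_j+O(\delta_j^2).$$
Summing over $j$, we obtain $\beta^2\Lambda_\eps(t)\le2R+O(\sum\delta_j^2)$. This is false for fine partitions.
\end{proof}

By \eqref{hopf}, part (i) applies to $K_s=\{w(\cdot,s)\le w(x,t)\}$ for any $x\in\Omega_t^\eps$. Thus every point of $\Omega^\eps_t$ is the endpoint of an admissible path.

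\subsection*{Uniform estimates}
We now use the hypothesis on the heart.

\begin{prop}\label{apriori}
There are positive constants $R,r,\rho_0,L$, independent of $\eps$ and $t^*$, with the following property. Suppose that on $[0,t^*]$ we have $\omega/2\le\Vol(\Omega^\eps_t)\le2\omega$, and in case {\rm(b)} also $0\in\Omega^\eps_t$. Then, for $t\le t^*$,
\begin{itemize}
\item[(i)] $\Omega_t^\eps$ is a connected subset of $B_R$, which in case {\rm(b)} contains $B_r$;
\item[(ii)] $\Omega_t^\eps$ has the cone property with constant $\rho_0$;
\item[(iii)] $\Omega_t^\eps$ is convex if $\Lambda_\eps(t)>L$.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Step 1: the outer radius.} Let $\Omega_0\subset B_{R_0}$. If $|y|<|x|-2R_0$, the half-space of points closer to $x$ than to $y$ misses $B_{R_0}$, and so it is foldable. By \eqref{fold}, $x\in\Omega^\eps_t$ implies $\{|y|<|x|-2R_0\}\subset\Omega^\eps_t$. The volume bound gives $\Omega^\eps_t\subset B_R$ with $R=4R_0$.

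\emph{Step 2: folding into $U$.} By compactness there are stable half-spaces $\Pi(e_i,b_i)$, $i=1,\dots,m$, such that, with $g_i(x)=x\cdot e_i-b_i$, the set
$$P=\{g_1\le0,\dots,g_m\le0\}$$
is a compact subset of $U$. It contains the origin. We fix one stability constant $\eta$ for all $i$. Let
$$\Psi_i(x)=x-\tfrac12g_i(x)^+e_i,\qquad\Psi=\Psi_m\circ\dots\circ\Psi_1 .$$
Each $\Psi_i$ is a $1$-Lipschitz homeomorphism with Jacobian at least $1/2$, and it fixes $P$ pointwise. By \eqref{fold}, if $x\in\Omega^\eps_t$ then the segment $[x,\Psi_i(x)]$ lies in $\Omega_t^\eps$.

Whenever $\Psi_i$ moves a point, it brings it strictly closer to each point of $P$. Hence $\dist(\Psi(x),P)<\dist(x,P)$ for $x\notin P$, with a uniform gain on compact sets disjoint from $P$. Since $\Psi(\overline B_R)\subset\overline B_R$, some iterate $\Phi=\Psi^N$ maps $\overline B_R$ into $U$.

Put $S=\Omega_0\cap U$. If $\gamma$ is admissible, then $\Phi\circ\gamma$ is admissible and starts in $S$. Therefore $\Phi(\Omega^\eps_t)\subset S_t$, which gives
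\begin{equation}\label{core}
\Omega_t^\eps\cap P\subset S_t,\qquad\Vol(S_t)\ge2^{-mN-1}\omega .
\end{equation}

\emph{Step 3: a convex core.} Let $Z=S$ in case (a), and let $Z\subset S$ be the given ball in case (b). By Proposition \ref{seg}, $Z_t$ is convex, and $S_t$ is star-shaped with respect to every point of $Z_t$. In case (b), fix $\theta\in(0,1)$ with $\theta S\subset Z$. The constant path $0$ is admissible, so Proposition \ref{seg} also gives $\theta S_t\subset Z_t$.

In both cases, then, $Z_t$ is a convex subset of $B_R$ with volume bounded from below. It contains a closed ball of a fixed radius $r<R$ about its centroid $z_t$. In case (b) we have $z_t=0$, because $w$, and hence $Z_t$, has all the symmetries of $\Omega_0$. Finally, each $x\in\Omega^\eps_t$ is joined to $\Phi(x)\in S_t$ by a polygonal line in $\Omega_t^\eps$. This proves (i).

\emph{Step 4: the cone property.} Let $\eta'>0$ be small in terms of $\eta$ and $R$. Suppose that
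$$|x|\le R,\qquad g_i(x)\ge-\eta/2,\qquad0<\theta\le\eta' .$$
For $y\in B_{\eta'\theta}(x-\theta e_i)$, the points closer to $x$ than to $y$ form a half-space $\Pi(e,b)$ with $|e-e_i|\le2\eta'$ and $b\ge b_i-\eta/2-(2R+1)\eta'$. It is foldable by stability, and \eqref{fold} gives
\begin{equation}\label{cone}
w(\cdot,t)\le w(x,t)\quad\text{on }B_{\eta'\theta}(x-\theta e_i).
\end{equation}
Now let $x\in\partial\Omega_t^\eps$. If $g_i(x)\ge-\eta/4$ for some $i$, then \eqref{cone} gives the cone property at $x$, with $e=e_i$. Otherwise $B_{\eta/4}(x)\subset P$, and by \eqref{core} the sets $\Omega^\eps_t$ and $S_t$ coincide in this ball. Since $S_t\subset B_R$ is star-shaped with respect to $B_r(z_t)$, the cone property holds with $e=(x-z_t)/|x-z_t|$. This proves (ii).

\emph{Step 5: convexity.} Let $x\in\Omega^\eps_t$. We apply Lemma \ref{back}(ii) with
$$K_s=\{w(\cdot,s)\le w(x,t)\},\qquad\phi=c\sum_i\bigl((g_i+\eta/4)^+\bigr)^2,$$
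where $c$ is such that $|D\phi|\le1$ on $B_R$. To check the hypotheses, let $y\in K_s\setminus P$. We have $\phi(y)\ge c\eta^2/16$, while $\phi(0)=0$ because the centroid lies in no foldable half-space. By convexity, $|D\phi(y)|\ge c\eta^2/(16R)$. Moreover $D\phi(y)=\sum a_ie_i$, where the $a_i$ are nonnegative and bounded, $a_i=0$ unless $g_i(y)>-\eta/4$, and at least one $a_i$ exceeds $c\eta/2$. For small $\theta$, we perform the translations by $-\theta a_ie_i$ one after the other, the longest one last. Using \eqref{cone} each time, we find $B_{\beta\theta}(y-\theta D\phi(y))\subset K_s$ with a uniform $\beta$.

Hence, if $\Lambda_\eps(t)>2R/\beta^2$, an admissible path ending at $x$ meets $P$ at some time $s$. By \eqref{core} it lies in $S_s$ at that time, and by concatenation $x\in S_t$. Thus $\Omega^\eps_t=S_t$, which proves (iii) in case (a).

In case (b), let $x\in S_t$, and let $\gamma$ be an admissible path from $S$ to $x$. The convex hull $K_s$ of $\overline B_r\cup\{\gamma(s)\}$ lies in $S_s$ by Step 3. Lemma \ref{back}(ii) applies to these sets, with $\overline B_r$ in place of $P$, $\phi(y)=|y|^2/(2R)$ and $\beta=r/R$. Since $\overline B_r\subset Z_s$, we obtain $S_t=Z_t$ for $\Lambda_\eps(t)>2R^3/r^2$, and (iii) follows.
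\end{proof}

\subsection*{Passage to the limit}
\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
We claim that, for small $\eps$, the hypotheses of Proposition \ref{apriori} hold for all times, and that
\begin{equation}\label{volerr}
|\Vol(\Omega^\eps_t)-\omega|\le C_1\eps .
\end{equation}
Suppose that this is true up to time $j\eps^2$. By \eqref{hopf}, during the next step the set changes only within distance $\eps$ of its boundary. It grows if its volume was less than $\omega$, and it shrinks otherwise. By \eqref{tube}, inequality \eqref{volerr} persists. In case (b) the origin stays inside, because $\eps<r$. The claim follows by induction.

Now let $t-s>0$ be small, $\rho=2(c_0(t-s))^{1/(p+1)}$ and $\delta=\Lambda_\eps(t)-\Lambda_\eps(s)$. By Lemma \ref{bar}(i) and \eqref{hopf},
$$\{d_{\Omega^\eps_s}\le-\rho\}+\overline B_\delta\subset\Omega^\eps_t\subset\Omega^\eps_s+\overline B_\delta .$$
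The first inclusion, together with \eqref{tube}, \eqref{volerr} and the Brunn--Minkowski inequality, gives $\delta\le C(\rho+\eps)$. Then \eqref{cork} yields
\begin{equation}\label{holder}
\Lambda_\eps(t)-\Lambda_\eps(s)+\sup|d_{\Omega^\eps_t}-d_{\Omega^\eps_s}|\le C\bigl((t-s)^{1/(p+1)}+\eps\bigr).
\end{equation}
Hence, along a sequence $\eps\to0$, we have $\Lambda_\eps\to\Lambda$ and $d_{\Omega^\eps_t}\to d_{\Omega_t}$, uniformly on bounded time intervals. The sets $\Omega_t\subset B_R$ have volume $\omega$ and the cone property, and \eqref{holder} holds in the limit with $\eps=0$. They are connected, being Lipschitz domains with connected closure.

Let us verify (W1). We first make the maximum strict. Let $\tilde d$ be the local solution of $|D\tilde d|=1$ which equals $d-|x-x_0|^4-(t-t_0)^2$ on the hyperplane through $x_0$ orthogonal to $Dd(x_0,t_0)$, and has the same gradient as $d$ at $(x_0,t_0)$. The difference $d-\tilde d$ is constant along the integral curves of the transversal field $Dd+D\tilde d$. So it is nonnegative, and it vanishes only for $t=t_0$ on the curve through $x_0$, where $d$ is strictly monotone. Its first time derivative and its first two space derivatives vanish at $(x_0,t_0)$. Replacing $d$ by $\tilde d$, we may thus assume that the maximum is strict.

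Choose $x_\eps\in\Omega^\eps_{t_0}$ with $x_\eps\to x_0$. The restriction of $d-\Lambda_\eps$ to the set $\{w\le w(x_\eps,t_0),\ t\le t_0\}$ then has local maxima at points tending to $(x_0,t_0)$. At these points the reverse of \eqref{test} reads $\partial_td\ge\sigma_\eps[d]$. Since $\sigma_\eps\ge0$, and $\sigma_\eps=\sigma$ on any compact subset of the positive cone for small $\eps$, we obtain (W1). The proof of (W2) is the same, using the sets $\{w\ge0\}$ and the inequality $\sigma_\eps\le\sigma^*$.

This proves (i). By Lemma \ref{bar}(iii), there is $T_1$ such that $\Lambda(t)>L$ for $t\ge T_1$. Then (ii) follows from Proposition \ref{apriori}(iii).
\end{proof}

\section{Smooth convergence}
For $t\ge T_1$ the set $\Omega_t$ is convex, but it may have edges and flat parts. Let $u(\cdot,t)$ be its support function on $\mathbb S^n$. For a function $\varphi$ on the sphere we write $\tau[\varphi]=\nabla^2\varphi+\varphi I$. For a positive definite matrix $\tau$ we put $G(\tau)=E_k^\alpha(\tau^{-1})$. Then $G$ is decreasing and homogeneous of degree $-p$, and $\sigma=G(\tau[u])$ on a smooth strictly convex hypersurface.

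\subsection*{Boundedness of the velocity}
Decreasing $r$, we may assume that each $\Omega_t$ contains a ball of radius $5r$. Let $\bar t=(2r)^{p+1}/c_0$. We fix $t_0\ge T_1$, set $J=[t_0,t_0+\bar t\,]$, and move the origin to any point for which $u(\cdot,t_0)>4r$.

Let $\Lambda_j$ be mollifications of $\Lambda$, obtained by averaging over $[t,t+1/j]$, and let $h_j=\Lambda_j'\ge0$. We solve
\begin{equation}\label{sm}
\partial_tu_j=h_j(t)-\sigma_j,\qquad\sigma_j=G(\tau[u_j]),
\end{equation}
starting from smooth strictly convex bodies with $u_j(\cdot,t_0)\ge4r$ and $u_j(\cdot,t_0)\to u(\cdot,t_0)$ uniformly.

\begin{prop}\label{approx}
The solutions $u_j$ exist on $J$ and converge uniformly to $u$. They satisfy
\begin{equation}\label{tso}
2r\le u_j\le C,\qquad\sigma_j\le C(t-t_0)^{-p/(p+1)},
\end{equation}
with $C$ independent of $j$ and $t_0$.
\end{prop}
\begin{proof}
At a spatial minimum of $u_j$ we have $\sigma_j\le c_0u_j^{-p}$, which gives $u_j\ge2r$ on $J$. The upper bound on $u_j$ follows from $\partial_tu_j\le h_j$ and \eqref{holder}.

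For the speed we use Tso's function $W=\sigma_j/(u_j-r)$. Let $a^{lm}=-\partial G/\partial\tau_{lm}$ and $\mathcal L=\partial_t-a^{lm}\nabla_l\nabla_m$. Then
$$\mathcal L\sigma_j=(\sigma_j-h_j)\tr a,\qquad\mathcal Lu_j=u_j\tr a-(p+1)\sigma_j+h_j .$$
By \cite[Lemma 2.1]{BeSi} we have $\tr a\ge\frac pnE_1\sigma_j\ge c\,\sigma_j^{1+1/p}$. The terms containing $h_j$ have a favourable sign, so at a spatial maximum of $W$
$$\partial_tW\le W^2\Bigl(p+1-r\,\frac{\tr a}{\sigma_j}\Bigr)\le W^2\bigl(p+1-cW^{1/p}\bigr).$$
This proves \eqref{tso} as long as $u_j$ exists. By \cite[Proposition 3.1]{BeSi}, whose proof only uses an upper bound on the forcing term, the principal curvatures have a positive lower bound depending on $j$. The bound on $\sigma_j$ then bounds them from above. Hence $u_j$ extends to all of $J$, as in \cite[Corollary 3.2]{BeSi}.

To prove convergence, let $\eps_j\to0$ be positive numbers bounding both $|\Lambda_j-\Lambda|$ and $|u_j(\cdot,t_0)-u(\cdot,t_0)|$. For a constant $M$ to be chosen, set
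$$\mu(t)=\frac{\eps_j}r\exp\bigl(M(t-t_0)^{1/(p+1)}\bigr),\qquad u^\pm=(1\pm\mu)u_j+\Lambda-\Lambda_j\mp\eps_j .$$
We take $j$ so large that $\mu\le1/2$. Then $u^-<u<u^+$ at time $t_0$, and
$$\tau[u^+]\le(1+\mu)\tau[u_j],\qquad\tau[u^-]\ge(1-\mu)\tau[u_j].$$
The functions $\varphi^\pm=u^\pm-\Lambda$ are smooth for $t>t_0$, with
$$\partial_t\varphi^\pm=\pm(\mu'u_j+\mu h_j)-(1\pm\mu)\sigma_j .$$

Suppose that $u$ first touches $u^+$ at $(z_1,t_1)$. Choose $x_1\in\overline\Omega_{t_1}$ with $x_1\cdot z_1=u(z_1,t_1)$. Since $x_1\cdot z\le u^+(z,t_1)$, with equality at $z_1$, we have $\tau[u^+]\ge0$ there. For $\beta>0$ define
$$d(x,t)=\max_{z\in\mathbb S^n}\bigl\{x\cdot z-\varphi^+(z,t)-\beta(1-z\cdot z_1)\bigr\}.$$
At $(x_1,t_1)$ the maximum is attained only at $z_1$ and is nondegenerate. Hence $d$ is smooth nearby, with $|Dd|=1$. At this point $\partial_td=-\partial_t\varphi^+$, and $D^2d=(\tau[u^+]+\beta I)^{-1}$ on $z_1^\perp$. Moreover $d\le\Lambda$ on $\overline\Omega_t$ for $t\le t_1$, with equality at $(x_1,t_1)$. By (W1), and letting $\beta\to0$, we get $-\partial_t\varphi^+\ge(1+\mu)^{-p}\sigma_j$.

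Suppose instead that $u$ first touches $u^-$ at $(z_1,t_1)$. For $t\le t_1$, the function $u^-$ is the support function of a smooth strictly convex body contained in $\overline\Omega_t$. Its boundary point with normal $z_1$ at time $t_1$ is not in $\Omega_{t_1}$. Applying (W2) there to $d=\max_z\{x\cdot z-\varphi^-\}$, we get $-\partial_t\varphi^-\le(1-\mu)^{-p}\sigma_j$.

In both cases \eqref{tso} gives $2r\mu'\le C\mu\,(t_1-t_0)^{-p/(p+1)}$, with $C$ independent of $M$. This is false if $M$ is large. Therefore $u^-<u<u^+$ on $J$, and $u_j\to u$.
\end{proof}

Since $t_0$ is arbitrary, \eqref{sm} and \eqref{tso} imply that, for $T_1+\bar t\le s<t$,
$$u(\cdot,t)-u(\cdot,s)\ge\Lambda(t)-\Lambda(s)-C(t-s).$$
The left-hand side cannot be positive everywhere, because the volume is constant. Hence $\Lambda$ is Lipschitz on $[T_1+\bar t,\infty)$, and
\begin{equation}\label{hb}
0\le h_j\le C\qquad\text{if }t_0\ge T_1+\bar t .
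\end{equation}

\subsection*{A monotone quantity}
We now apply the argument of \cite{AW} to the approximating solutions. Let $\bar R$ be the radius of a ball of volume $\omega$.

\begin{prop}\label{haus}
Up to translations, $\Omega_t\to B_{\bar R}$ in the Hausdorff metric as $t\to\infty$.
\end{prop}
\begin{proof}
Let $\Omega^j_t$ be the body with support function $u_j(\cdot,t)$, and let $m_j(t)$ be the mean value of $E_k$ on its boundary. The first variation of $Q$, see \cite[Lemma 3.3]{BeSi}, gives
\begin{equation}\label{var}
\frac1k\frac d{dt}Q(\Omega^j_t)=\int_{\partial\Omega^j_t}E_k(h_j-\sigma_j)\,d\mu=-\mathcal D_j(t)+m_j\frac d{dt}\Vol(\Omega^j_t),
\end{equation}
where
$$\mathcal D_j(t)=\int_{\partial\Omega^j_t}(E_k-m_j)(E_k^\alpha-m_j^\alpha)\,d\mu\ge0 .$$
Now $m_j$ is a multiple of a quotient of mixed volumes. On bodies with support function between $2r$ and $C$, this quotient is bounded between positive constants, and it is Lipschitz in the Hausdorff metric. By \eqref{tso} we have $\int_J\sup|\partial_tu_j|\,dt\le C$, so the functions $m_j$ have uniformly bounded variation. Since $\Vol(\Omega^j_t)\to\omega$ uniformly, an integration by parts shows that the integral of the last term in \eqref{var} tends to zero. Thus
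\begin{equation}\label{diss}
Q(\Omega_{t_0})-Q(\Omega_t)=k\lim_{j\to\infty}\int_{t_0}^t\mathcal D_j\,ds,\qquad t\in J .
\end{equation}

In particular $Q(\Omega_t)$ is nonincreasing, and the left-hand side of \eqref{diss} tends to zero as $t_0\to\infty$. For a sequence $t_0\to\infty$ we can therefore choose $j$, and $t$ in the second half of $J$, so that $\mathcal D_j(t)\to0$ and $\sup|u_j-u|\to0$. At these times $E_k$ is uniformly bounded by \eqref{tso}, and hence $\int|E_k-m_j|\,d\mu\to0$. Along a subsequence the bodies converge to a convex body of volume $\omega$ with $\mathcal C_{n-k}=c\,\mathcal C_n$. By Schneider's theorem it is a ball.

By monotonicity, $Q(\Omega_t)\to Q(B_{\bar R})$. So every Hausdorff limit point of $\Omega_t$ minimizes $Q$ for its volume, and is a ball.
\end{proof}

\subsection*{Regularity and exponential rate}
We use the following special case of \cite[Theorem 1.1]{Wa}, which is the parabolic version of a theorem of Savin \cite{Sa}.

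\begin{theorem}[Wang]\label{wang}
Let $\mathcal F(X,q,v,x,t)$ be nondecreasing in the symmetric matrix $X$, with $\mathcal F(0,0,0,x,t)=0$. Suppose that, for $\|X\|,|q|,|v|\le2\delta$, the function $\mathcal F$ is uniformly elliptic and has bounded continuous first derivatives in all variables, and that $D_X\mathcal F$ is Lipschitz in $X$. Then there are $\mu_0,C_0>0$, depending only on $n$, $\delta$ and these bounds, with the following property. If $\partial_tv=\mathcal F(D^2v,Dv,v,x,t)$ and $|v|\le\mu_0$ in $B_1\times(-1,0]$, then on $B_{1/2}\times(-1/4,0]$ the parabolic norms satisfy $\|v\|_{C^2}\le\delta$ and $\|v\|_{C^{2,1/2}}\le C_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $t_0$ be large. By Proposition \ref{haus}, we can choose the origin so that $\sup|u(\cdot,t_0)-\bar R|$ is as small as we wish. Let $\varrho_j$ be the spherical solution of \eqref{sm} given by
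$$\varrho_j'=h_j-c_0\varrho_j^{-p},\qquad\varrho_j(t_0)=\bar R .$$
On $J$ we have $2r\le\varrho_j\le C$, and $|\varrho_j'|\le C$ by \eqref{hb}. Comparison with spherical solutions and Gronwall's lemma show that $v_j=u_j-\varrho_j$ satisfies $|v_j|\le C\sup|u_j(\cdot,t_0)-\bar R|$ on $J$.

Fix $M>c_0r^{-p}$ which exceeds the bound \eqref{tso} for $\sigma_j$ on the second half of $J$. Let $\tilde G=\min\{G,M\}$ on positive definite matrices, and $\tilde G=M$ on all other symmetric matrices. Then $\tilde G$ is continuous and nonincreasing, and on the second half of $J$
$$\partial_tv_j=c_0\varrho_j(t)^{-p}-\tilde G\bigl(\tau[v_j]+\varrho_j(t)I\bigr).$$
In coordinate cylinders of a fixed size, this equation satisfies the hypotheses of Theorem \ref{wang}, with bounds independent of $j$ and $t_0$. We choose $\delta$ so small that its conclusion implies $\tau[u_j]\ge rI$. Then the theorem applies for large $t_0$ and $j$.

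Let $j\to\infty$. Since $t_0$ is arbitrary, for all large times $\tau[u]$ is uniformly H\"older continuous, $rI\le\tau[u]\le CI$, and $\partial_t(u-\Lambda)=-G(\tau[u])$. Differentiating the volume, we see that the derivative of the Lipschitz function $\Lambda$ equals almost everywhere the mean value of $\sigma$ on $\mt$, which is H\"older continuous. So $\mt$ is a classical strictly convex solution of \eqref{fl}. By Schauder theory it is smooth, with uniform bounds on all derivatives.

It remains to find the rate. Let $\bar u(t)$ be the mean value of $u$ on $\mathbb S^n$, and let $v$ be the component of $u$ orthogonal to the spherical harmonics of degree $0$ and $1$. By Proposition \ref{haus} and interpolation, $\bar u\to\bar R$ and $v\to0$ in $C^\infty$. Since $\tau[u]=\bar uI+\tau[v]$, we have
$$\partial_tu=h-c_0\bar u^{-p}+\frac{pc_0}n\,\bar u^{-p-1}(\Delta v+nv)+O(|\tau[v]|^2).$$
On harmonics of degree at least $2$ we have $-(\Delta+n)\ge n+2$ and $\|\tau[v]\|_{L^2}\le C\|\Delta v+nv\|_{L^2}$. Hence $\mathcal E=\int_{\mathbb S^n}(|\nabla v|^2-nv^2)$ controls $\|v\|_{L^2}^2$, and for large times
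$$\mathcal E'=-2\int_{\mathbb S^n}(\Delta v+nv)\,\partial_tu\le-c\int_{\mathbb S^n}(\Delta v+nv)^2\le-c\,\mathcal E .$$
By interpolation, $v$ decays exponentially with all its derivatives. So does $\partial_tu=h-\sigma$, because $h$ is a mean value of $\sigma$. Therefore $u$ converges exponentially in $C^\infty$ to the support function of a fixed ball of radius $\bar R$.
\end{proof}

\section{Two examples of splitting}
\begin{proof}[Proof of Proposition \ref{sharp}]
Let $K$ be the interior of the convex hull of the origin and a closed ball contained in $\{x_1>0\}$. Let $K'$ be its mirror image in $\{x_1=0\}$. For small $\ell>0$, the set
$$\Omega_0=(K\cup K')+B_{\ell^2}$$
is star-shaped with respect to $B_{\ell^2}$. Consider a weak solution starting from $\Omega_0$, with speed $\sigma$ or $\tilde\sigma$. Lemma \ref{bar} holds in both cases, with the same proof. We restrict to times $t\le M\ell^{p+1}$, with $M$ fixed, and let $\ell\to0$. Constants in this proof do not depend on $\ell$.

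Let $A$ be the union of the balls of radius $\rho=\ell^{2/3}$ contained in $K\cup K'$. Then
$$\Vol(\Omega_0\setminus A)\le C(\ell^2+\rho^{n+1})=o(\ell).$$
In Lemma \ref{bar}(i) we have $at\le C\ell^{1+p/3}$, and $\Omega_t\supset A+B_{\Lambda(t)-at}$ whenever $\Lambda(t)>at$. The volume constraint and the Brunn--Minkowski inequality give $\Lambda(t)=o(\ell)$. By Lemma \ref{bar}(ii), $\Omega_t$ lies within distance $o(\ell)$ of $K\cup K'$. By Lemma \ref{bar}(i), it meets both sides of $\{x_1=0\}$.

Suppose that $\Omega_t$ stays connected. Then it always contains a point with $x_1=0$, and this point is at distance $o(\ell)$ from the origin. We derive a contradiction in the two cases.

(i) Choose $K\subset\{x_{n+1}\ge|x|/2\}$, and let $q=(0,\dots,0,\ell)$. On this cone we have $|x-q|\le\ell$ for $x_{n+1}\le\ell/4$, and $|x-q|\le\sqrt3\,\ell/2$ for $x_{n+1}=\ell/4$. Therefore
$$g(t)=\max\{|x-q|:\ x\in\overline\Omega_t,\ x_{n+1}\le\ell/4\}$$
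equals $\ell+o(\ell)$. The maximum is only attained where $x_{n+1}<\ell/4$, so $g$ is continuous. The first time argument of Lemma \ref{bar}, with $d=|x-q|+at$, gives
$$g(t)\le g(0)+\Lambda(t)-c_0(2\ell)^{-p}t .$$
For $t=\ell^{p+1}$ and small $\ell$ this is a contradiction.

(ii) Since $\tilde\sigma\neq\sigma$, lower semicontinuity shows that $\tilde\sigma$ is positive at a point with a negative coordinate. By monotonicity and homogeneity, $n\ge2$ and $c_1:=\tilde\sigma(-\beta,1,\dots,1)>0$ for some $\beta\in(0,1)$. Write $x=(x_1,x')$, and choose $K\subset\{|x'|\le\beta x_1/4\}$ symmetric about the $x_1$-axis. Then $\Omega_0=-\Omega_0$ satisfies (b).

Let $\Theta=\{x_1=0,\ |x'|=\ell\}$ and $g(t)=\dist(\Theta,\Omega_t)$. The open set $\Omega_t$ contains a point $(0,x')$ with $0<|x'|=o(\ell)$, and it is close to $K\cup K'$. Hence $\ell/2\le g<\ell$. At a point of $\overline\Omega_t$ nearest to $\Theta$ we thus have $|x_1|<\ell$ and $0<|x'|\le\beta\ell/2$. There the function $d=-\dist(x,\Theta)+at$ is smooth. Its level set has one principal curvature equal to $-1/g$, and $n-1$ equal to
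$$\frac{\ell-|x'|}{g\,|x'|}\ge\frac1{\beta g}.$$
So $\tilde\sigma[d]\ge c_1\ell^{-p}$, and (W1) gives $g(t)\ge g(0)-\Lambda(t)+c_1\ell^{-p}t$. For $t=\ell^{p+1}/c_1$ and small $\ell$, this contradicts $g<\ell$.
\end{proof}

\end{document}
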